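# Superfluid dislocation networks: How high is the transition temperature?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A network of superfluid channels of length $L$ is expected to acquire long-range order at a temperature proportional to $1/L$. This law underlies the dislocation scenario for solid $^4$He, but it has rested on harmonic or mean-field approximations. Here we prove *a*) an explicit upper bound on the transition temperature for hard-core bosons with otherwise arbitrary interactions, on any network, and *b*) a lower bound of the same order for a cubic network of quantum rotor chains. The lower bound includes all quantum phase slips and holds for arbitrarily long chains at a fixed, large Luttinger parameter. On the cubic network, the upper bound is only 3% above the value that harmonic theory and published Monte Carlo data predict.

## I. Introduction

Can a solid become superfluid through its defects alone? Simulations indicate that an ideal crystal of $^4$He is an insulator, whereas the cores of certain dislocations conduct (Boninsegni *et al.*, 2007). If such cores intersect, the crystal is threaded by a three-dimensional network of one-dimensional superfluids, as proposed by Shevchenko (1987).

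Boninsegni and Prokof'ev (2012) built their account of solid helium on this picture. For a cubic network of pipes of length $L$ and diameter $d$, they compared the energy of a circulating current with the temperature and obtained

$$T_c\sim T_\lambda\,\frac{d^2}{La}\sim\frac{\Lambda}{L}\qquad (L\gg d^2/a).\tag{1}$$

Here $T_\lambda$ is the bulk transition temperature, $a$ is the interatomic distance, and $\Lambda$ is the phase stiffness of one pipe. They singled out a more accurate prediction of the transition temperature as a test of the scenario.

The estimate leaves two questions open. Could strong interactions, or a favorable junction geometry, push $T_c$ far above (1)? Could quantum phase slips, present at every scale in a long channel, pull it far below? We answer the first in the negative for atoms in the continuum, and the second in the negative for the rotor model. Only equilibrium is considered, and the surrounding crystal is treated as a wall.

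### A. Basic definitions

We set $k_B=1$ and $\beta=1/T$. A *route* $\gamma$ is a self-avoiding path from junction to junction, and $|\gamma|$ is the total length of its channels. The *connective constant* $\mu$ is the exponential growth rate of the number of routes with the number of steps, taken uniformly over starting points. On the cubic lattice $\mu\le5$, and numerically $\mu\approx4.684$ (Clisby, 2013).

#### 1. Atoms in channels

Consider a bounded region made of disjoint junctions, of any shape, joined by straight cylindrical channels $e$ of lengths $L_e$. It contains $N$ bosons with Hamiltonian

$$H=-\frac{\hbar^2}{2m}\sum_i\nabla_i^2+V(\mathbf r_1,\dots,\mathbf r_N)$$

and Dirichlet conditions at the walls. The potential has a hard core. Outside the core it is any bounded symmetric function, so attraction, long-range forces, many-body forces and disorder are all allowed.

Let $N_0$ bound the number of atoms that fit into a junction, and let $\hat N_e$ count the atoms in channel $e$. We call $n$ a *density bound* if $\langle\hat N_e\rangle\le nL_e$ for every $e$, in the Gibbs state of

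$$H-s\sum_{e'\in S}\hat N_{e'},\qquad 0\le s\le s_T\equiv\frac{mT^2}{2\hbar^2n^2},\tag{2}$$

for every set $S$ of channels. The close-packing linear density always qualifies. At temperatures of order (1), $s_T$ is only of order $\hbar^2/mL^2$, so the condition concerns states very near equilibrium. We put $\Lambda=\hbar^2n/m$.

#### 2. Rotors on wires

Replace each edge $e$ of the cubic lattice by a *wire* of $L_e$ bonds. The lengths satisfy $L\le L_e\le2L$ and are otherwise arbitrary. On this graph consider

$$H=-\frac U2\sum_x\frac{\partial^2}{\partial\theta_x^2}-J\sum_{\langle xy\rangle}\cos(\theta_x-\theta_y).\tag{3}$$

This is the standard phase model of bosons at large integer filling. A wire has bare stiffness $\Lambda=J$ and bare Luttinger parameter $K=\pi\kappa$, where $\kappa=\sqrt{J/U}$.

The one-body density matrix is $G(x,y)=\langle\cos(\theta_x-\theta_y)\rangle$, taken in the thermodynamic limit with free boundaries. Off-diagonal long-range order (ODLRO) means that $G$ is bounded away from zero over all pairs of junctions.

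### B. Theoretical studies

The quantitative estimates are reviewed by Fil and Shevchenko (2022). In the harmonic approximation a single channel loses coherence over the length $2\Lambda/T$. Replacing the cubic network by a classical XY model then gives $T_c\approx2.2\,\Lambda/L$. Toner (2008) and Goswami *et al.* (2011) reached related conclusions from Landau theory.

The $1/L$ law is not automatic. The same review shows that an ideal lattice gas obeys it only when the hopping at the junctions is tuned. Otherwise $T_c$ falls as $1/L^2$, or exponentially.

Rigorous work has addressed neighboring problems. Seiringer and Ueltschi (2009) bounded $T_c$ for dilute repulsive gases in bulk. Aizenman *et al.* (2021) showed that a classical XY model on a finely subdivided finite graph converges to the Villain model. Order in classical XY models without reflection positivity is treated by Garban and Spencer (2022), and on random graphs by Disertori and Mihailescu (2026). We know of no earlier proof of either side of (1) for an interacting quantum network.

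### C. Results

**Theorem 1.** *Let $n$ be a density bound, and let $f,f'$ be normalized wave functions supported in distinct junctions $u,v$. Then*

$$|\langle\hat\psi^\dagger(f)\hat\psi(f')\rangle|\le N_0\sum_{\gamma:u\to v}e^{-|\gamma|/\xi},\qquad \xi=\frac{2\hbar^2n}{mT}.\tag{4}$$

*If all channels have length at least $L$, the density matrix therefore decays exponentially, uniformly in the volume, whenever*

$$T>2\ln\mu\;\frac{\hbar^2n}{mL}.\tag{5}$$

**Theorem 2.** *There are absolute constants $K_0$ and $c>0$ such that, for all $L\ge K\ge K_0$, model (3) has*

*a) ODLRO for $0<T\le cJ/L$;*

*b) exponential decay of $G$ for $T\ge3.3\,J/L$.*

*For large $L$, the number 3.3 may be replaced by any number above $2\ln\mu$.*

Since $K\sim(d/a)^2$, the condition $L\ge K$ is the lattice form of the condition in (1). There is no upper limit on $L$.

## II. The normal state

Phase coherence between distant junctions requires a chain of atomic exchanges that crosses many channels. Each crossing has a kinetic cost that no potential can remove.

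We measure this cost with an imaginary vector potential, in the spirit of McBryan and Spencer (1977) and Koma and Tasaki (1992). Their potentials are gradients, which give no decay in three dimensions. Ours is confined to one route. We then sum over routes, as Fisher (1967) did for the Ising model.

### A. Atoms: proof of Theorem 1

The density matrix has a nonnegative kernel, so we may take $f,f'\ge0$. By the Feynman–Kac formula, $Z\langle\hat\psi^\dagger(f)\hat\psi(f')\rangle$ is the total mass of a positive measure on world lines. These join into closed exchange cycles and one open line, which we orient from $u$ to $v$.

Let $w_e$ be the net number of times that the world lines cross channel $e$. The integers $w_e$ form a flow with a unit source at $u$ and a unit sink at $v$. Such a flow contains a route from $u$ to $v$ along which every $w_e\ge1$. Hence, for any $A>0$,

$$1\le\sum_{\gamma:u\to v}e^{-A|\gamma|}\exp\Big(A\sum_{e\in\gamma}L_ew_e\Big).\tag{6}$$

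Fix $\gamma$. Let $\mathbf A$ have magnitude $A$ and point along $\gamma$ inside its channels, and let it vanish elsewhere. The last factor in (6) is $\exp(\sum_i\int\mathbf A\cdot d\mathbf r_i)$. Locally $\mathbf A$ is the gradient of a Lipschitz function. Inserting this factor therefore replaces $H$, up to the orientation of $\mathbf A$, by the operator defined by the quadratic form of

$$H_A=-\frac{\hbar^2}{2m}\sum_i\big(\nabla_i+\mathbf A(\mathbf r_i)\big)^2+V .$$

The terms linear in $\mathbf A$ are anti-Hermitian, so

$$\operatorname{Re}H_A=H-\frac{\hbar^2A^2}{2m}\sum_{e\in\gamma}\hat N_e .$$

We use the trace-norm inequality

$$\|e^{-\beta H_A}\|_1\le\operatorname{Tr}e^{-\beta\operatorname{Re}H_A}.\tag{7}$$

To verify it, let $E_1\le E_2\le\dots$ be the eigenvalues of $\operatorname{Re}H_A$. On the $k$th antisymmetric tensor power of the $N$-body Hilbert space, the generator has real part at least $E_1+\dots+E_k$. The product of the $k$ largest singular values of $e^{-\beta H_A}$ is thus at most $e^{-\beta(E_1+\dots+E_k)}$. Weyl's majorization lemma converts these inequalities for products into the inequality for the sum (Bhatia, 1997).

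Between states that respect the hard core, $\hat\psi^\dagger(f)\hat\psi(f')$ has norm at most $N_0$. Choose $A=T/\Lambda$, for which $\hbar^2A^2/2m=s_T$. Integrating the density bound over $s$ gives

$$\ln\frac{\operatorname{Tr}e^{-\beta\operatorname{Re}H_A}}{Z}=\beta\int_0^{s_T}\!ds\sum_{e\in\gamma}\langle\hat N_e\rangle_s\le\beta s_Tn|\gamma|=\frac{T|\gamma|}{2\Lambda}.$$

Each route in (6) therefore contributes at most $N_0e^{-T|\gamma|/\Lambda}e^{T|\gamma|/2\Lambda}$, which proves (4). The sum over routes converges geometrically when $\mu e^{-L/\xi}<1$, which is (5). ∎

A channel together with its two ends may be regarded as one larger junction. The decay therefore holds for points inside channels too. When sizes and coordination numbers are bounded, the eigenvalues of the density matrix stay bounded and there is no condensate.

### B. Correlation inequalities for rotors

In imaginary time, each $\theta_x$ performs a Brownian loop on the circle with variance $U$ per unit time. This path integral is the limit of classical ferromagnetic XY models on time grids of vanishing mesh. A time step $\epsilon$ carries temporal coupling $1/U\epsilon$ and spatial coupling $J\epsilon$. Correlation inequalities pass to the limit (see Klein and Perez, 1992).

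We need three such inequalities. Here $\lambda$ is an integer vector indexed by sites.

*(i)* The average $\langle\cos\lambda\cdot\theta\rangle$ increases with every coupling, and any two cosines of this form are positively correlated (Ginibre, 1970). In particular, the thermodynamic limit of $G$ exists.

*(ii)* If each bond energy $\cos(d\theta)_b$ is twisted into $\cos((d\theta)_b-Y_b)$, then

$$|\langle e^{i\lambda\cdot\theta}\rangle_Y|\le\langle\cos\lambda\cdot\theta\rangle .\tag{8}$$

This is the inequality of Messager, Miracle-Solé and Pfister (1978). To check it for general $\lambda$, take an untwisted copy $\theta=u-v$ and a twisted copy $\theta'=u+v$. The two energies of a bond add to $2\cos(du-Y/2)\cos(dv-Y/2)$. For any angle $\phi$,

$$\cos\lambda\cdot\theta-\cos(\lambda\cdot\theta'-\phi)=2\sin(\lambda\cdot u-\phi/2)\sin(\lambda\cdot v-\phi/2).$$

Expanding the exponential expresses the average of this difference as a sum of squares.

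*(iii)* $G(x,z)\ge G(x,y)G(y,z)$ (see van Engelenburg and Lis, 2023). Indeed, fix $\theta_y=0$. By (i), $\langle\cos\theta_x\cos\theta_z\rangle\ge G(x,y)G(y,z)$. Given all the cosines, the signs of the sines form an Ising ferromagnet, so $\langle\sin\theta_x\sin\theta_z\rangle\ge0$.

### C. Rotors: proof of Theorem 2b

Sending the temporal couplings to infinity increases $G$ and leaves the classical XY model with coupling $\beta J$. Its Fourier expansion is a sum over integer flows with positive weights, and each flow contains a route carrying at least one unit.

As in (6), multiply by $e^{A(w_b-1)}$ on every bond $b$ of that route, where $w_b$ is the flow. The bond weight becomes $e^{-A}e^{\beta J\cos(\varphi-iA)}$. Its modulus is at most $e^{-A+\beta J(\cosh A-1)}e^{\beta J\cos\varphi}$. For $A=T/J\le1$ this gives

$$G(x,y)\le\sum_{\gamma:x\to y}\exp\big[-|\gamma|\,(A/2-A^3/20)\big].$$

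For $L\ge7$ and $A=3.3/L$, we have $L(A/2-A^3/20)>\ln5$, so the sum decays exponentially. For large $L$, any fixed value of $AL$ above $2\ln\mu$ suffices. Higher temperatures are covered because the classical correlation decreases with $T$. ∎

### D. How much room is left?

The length $\xi$ in (4) is exactly the harmonic coherence length of a single channel with stiffness $\hbar^2n/m$. The theorem makes no harmonic approximation, however, and does not assume that the channel is a Luttinger liquid.

For comparison, suppose that the channels are harmonic and free of phase slips. The junction phases then form a Villain model with coupling $\Lambda/LT$. Its critical value on the cubic lattice is $0.33307$ according to the simulations of Xu *et al.* (2019), which predicts $T_c\approx3.00\,\Lambda/L$. The threshold (5) is $3.09\,\Lambda/L$. If the harmonic prediction is attained by any system, no bound of the form (5) can be more than 3% better.

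For $^4$He, $\hbar^2/m\approx12.1\ \mathrm{K\,Å^2}$. Model a screw dislocation as a closed channel with $n=1\ \text{Å}^{-1}$. On a cubic network, (5) then excludes ODLRO above about 4 mK for $L=1\ \mu$m. Equilibrium order at 0.2 K would require segments shorter than about 190 Å, whatever the interactions.

## III. The ordered state

In imaginary time a wire is a two-dimensional sheet, and a phase slip is a vortex on it. At fixed $K$ and large $L$, every sheet contains many vortices. They cannot be dismissed as rare events.

We use the link between order and inference developed by Nishimori (1981), Abbe *et al.* (2018), and Garban and Spencer (2022). If an observer can recover the relative phase of distant points from noisy measurements on the bonds, then the system is ordered. Our observer first locates the vortices, scale by scale. The observer can then average the noise over the whole width of a sheet, so that one wire introduces a phase variance of order $LT/J$. Finally, the observer averages over routes.

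Below, $C$ denotes absolute constants.

### A. A comparison model

Set

$$\tau=(JU)^{-1/2},\qquad M=\min(\lfloor\beta/\tau\rfloor,L),$$

and use time grids that contain $0,\tau,\dots,M\tau$.

Split each temporal bond into seven parallel bonds of equal strength. This amounts to seven copies of each world line, tied together at all times by infinite couplings. Keep one copy as the main line. Assign one further copy to each spatial bond at that site, of which there are at most six, and let the spatial coupling act between the assigned copies.

Now cut the assigned copies into the windows $[t\tau,(t+1)\tau)$, for $t=0,\dots,M-1$. Leave each piece tied to the main line only at its initial time. Discard the remaining couplings outside these windows, including the periodic closure. By (i), all these operations decrease $G$.

Integrate out everything except the main-line angles at the times $t\tau$. The result is a classical model with $M$ rows. A vertical bond has as its weight the wrapped Gaussian of variance $7/\kappa$. A horizontal bond has weight

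$$w(\varphi)=\mathbb E\exp\Big(-\kappa\int_0^1\big[1-\cos(\varphi+\sqrt{14/\kappa}\,W_s)\big]ds\Big),$$

where $W$ is standard Brownian motion.

Write $g(\lambda)=\langle\cos\lambda\cdot\theta\rangle$ in this model. For $x,y$ in the same row,

$$G(x,y)\ge g(\delta_y-\delta_x).\tag{9}$$

Inequality (8) still holds. Twisting a composite bond amounts to twisting some of the XY bonds from which it was built.

We need two properties of the weights. First, their Fourier coefficients are strictly positive and summable. For $w$, this follows by expanding the exponential of the cosine, since Gaussian characteristic functions are positive.

Second, the weights are narrow. For $|\varphi|\le\pi$,

$$e^{-7/2}e^{-\kappa\varphi^2/2}\le w(\varphi)\le3e^{-\kappa\varphi^2/112}.$$

The lower bound follows from Jensen's inequality and $1-\cos x\le x^2/2$. For the upper bound, the Brownian term reaches $|\varphi|/2$ with probability at most $2e^{-\kappa\varphi^2/112}$. If it does not, the integrand is at least $\varphi^2/2\pi^2$ throughout.

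After normalization, both weights are therefore even probability densities on $[-\pi,\pi]$ with variance at most

$$\sigma^2=C/\kappa .$$

### B. The observer

Draw the angles $\theta$ independently and uniformly. Draw independent noise variables $\omega_b$ with the normalized bond weights as densities. The observer is shown

$$Y=d\theta+\omega\pmod{2\pi}.$$

By Bayes' rule, the law of $\theta$ given $Y$ is the comparison model twisted by $Y$.

On a sheet, the observer knows the plaquette circulations $d\omega$ modulo $2\pi$, because $dY\equiv d\omega$. The missing integers are the vortices to be located.

### C. Locating the vortices

In this subsection we work on the square lattice, with distances in the maximum norm. The $\omega_b\in[-\pi,\pi]$ are independent, have even densities, and have variance at most $\sigma^2$. We write $d^*$ for the adjoint of $d$.

A field has *range* $\ell$ if a translation-invariant rule computes it from the noise within distance $\ell$. It is *odd* if it changes sign with $\omega$. It is *observable* if the rule uses only $d\omega$ modulo $2\pi$.

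**Lemma.** *There are absolute constants $\ell_0,C_*,\sigma_0$ with the following property. Let $\sigma\le\sigma_0$ and $\ell_{k+1}=\ell_k^{3/2}$. For each $k\ge0$ there are odd fields of range $\ell_k$: a bond field $\omega^k\equiv\omega\pmod{2\pi}$, an observable plaquette field $B^k$, and an integer plaquette field $q^k$. They satisfy*

$$d\omega^k=B^k+2\pi q^k,\tag{10}$$

$$\mathbb P(q^k_p\neq0)\le\varepsilon_k\equiv\sigma^2(\ell_0/\ell_k)^{50},\tag{11}$$

$$\mathbb E\langle\omega^k,h\rangle^2\le C_*^2\sigma^2\|h\|_2^2\tag{12}$$

*for every finitely supported deterministic bond field $h$.*

Here $q^k$ represents the vortices that the observer has not yet found. The organization by scales follows Fröhlich and Spencer (1981). Correcting isolated clusters of errors is the strategy of Gács (2001) and of Bravyi and Haah (2013). A related reconstruction problem was studied by Garban and Sepúlveda (2020).

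*Proof.* Choose $\ell_0$ large, set $C_*=1+2\pi\ell_0^{25}\sum_k\ell_k^{-4}$, and then choose $\sigma_0$ small.

Start with $\omega^0=\omega$, and let $B^0$ be the principal value of $d\omega$. Chebyshev's inequality gives (11), and independence gives (12) with constant 1. We also maintain the deterministic bounds $|B^k|,|q^k|\le\ell_k^9$.

For the inductive step, write $\ell=\ell_k$ and $R=\ell_{k+1}/100$.

*1. Voting.* Let $r_j=4^j\ell$ for $1\le j\le j_*$, where $j_*$ is the largest index with $2r_j\le R$. For large $\ell_0$, we have $j_*\ge\max(8,\tfrac1{10}\ln\ell)$.

For a plaquette $z$, let $\chi_{z,j}$ equal 1 within distance $r_j$ of $z$, equal 0 beyond $2r_j$, and be linear in the distance in between. Then $\|d^*\chi_{z,j}\|_2^2\le C$.

The $j$th *vote* at $z$ is the integer nearest to

$$-\frac{\langle B^k,\chi_{z,j}\rangle}{2\pi}=\langle q^k,\chi_{z,j}\rangle-\frac{\langle\omega^k,d^*\chi_{z,j}\rangle}{2\pi},\tag{13}$$

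with ties broken toward zero. The left side shows that votes are observable. Let $Q(z)$ be the value taken by more than half of the votes, or zero if there is no such value.

Call $z$ *noisy* if $|\langle\omega^k,d^*\chi_{z,j}\rangle|\ge\pi$ for at least $j_*/4$ indices. These events depend on disjoint annuli of noise, so they are independent. By (12), each has probability at most $CC_*^2\sigma^2$. For small $\sigma_0$,

$$\mathbb P(z\text{ is noisy})\le2^{j_*}(CC_*^2\sigma^2)^{j_*/4}\le\sigma^2\ell^{-100}.\tag{14}$$

*2. Correcting.* Put $\hat q(z)=Q(z)$ if $z$ is lexicographically first among the plaquettes within distance $3R$ of $z$ that have $Q\ne0$. Otherwise put $\hat q(z)=0$. Define

$$B^{k+1}=B^k+2\pi\hat q,\qquad\rho=q^k-\hat q .$$

Divide the support of $\rho$ into components by linking plaquettes at distance at most $3R$. Call a component *removable* if it has diameter at most $3R$ and total charge zero.

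In each removable component, move every charge to the lexicographically first plaquette along a dual path, first horizontally and then vertically. The signed crossings define an integer bond field $\nu$. Its curl $d\nu$ is the restriction of $\rho$ to the removable components. Set

$$\omega^{k+1}=\omega^k-2\pi\nu,\qquad q^{k+1}=\rho-d\nu .$$

Identity (10) is preserved, and $B^{k+1}$ is observable. All the new fields are odd and have range less than $20R<\ell_{k+1}$. Counting plaquettes gives

$$|B^{k+1}|,\ |q^{k+1}|\le CR^2\ell^9\le\ell_{k+1}^9,\qquad|\nu|\le CR^4\ell^9\le\ell_{k+1}^{11}.$$

*3. Isolated errors disappear.* Fix a plaquette $p$, and let $S$ be the support of $q^k$ within distance $20R$ of $p$. Suppose that $S$ has diameter at most $2\ell$ and that no plaquette in this ball is noisy. We claim that $q^{k+1}_p=0$.

Let $Q_S$ be the total charge on $S$, and take $z$ within $19R$ of $p$. For all but at most one $j$, the function $\chi_{z,j}$ is identically 0 or identically 1 on $S$. By (13), fewer than $j_*/4+1\le j_*/2$ votes lie outside $\{0,Q_S\}$. Thus $Q(z)\in\{0,Q_S\}$. The same count gives $Q(z)=Q_S$ for $z\in S$, and $Q(z)=0$ when $z$ is farther than $R$ from $S$.

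If $\rho_p=0$, the claim is immediate. Otherwise $S$ lies within $R+2\ell$ of $p$. The plaquettes with $Q\neq0$ in the ball of radius $19R$ are then within $3R$ of one another. So in that ball $\hat q$ is a single charge $Q_S$, placed within $R$ of $S$, or zero if $Q_S=0$. There $\rho$ consists of one neutral, isolated component of diameter at most $3R$. This component is removed, which proves the claim.

Values of $q^k$ at distance greater than $2\ell$ are independent. Together with (14), this gives

$$\mathbb P(q^{k+1}_p\ne0)\le C\ell^3\sigma^2\ell^{-100}+C\ell^6\varepsilon_k^2\le\varepsilon_{k+1},$$

provided that $\sigma_0^2\ell_0^{50}$ is small. This is (11).

*4. The correction adds little noise.* If $\nu_b\ne0$, then within distance $5R$ of $b$ there is a nonzero $q^k$ or a noisy plaquette. This has probability at most $\ell_{k+1}^3\varepsilon_k$.

The field $\nu$ is odd, so it has mean zero. Each $\nu_b$ is correlated with at most $\ell_{k+1}^3$ others. Therefore

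$$\mathbb E\langle\nu,h\rangle^2\le\ell_{k+1}^{3+22+3}\,\varepsilon_k\|h\|_2^2=\sigma^2\ell_0^{50}\ell_k^{-8}\|h\|_2^2 .$$

Summing the $L^2$ norms of the corrections over all levels gives (12). ∎

### D. Carrying the phase along a route

Assume now that $L\ge K\ge K_0$ and $T\le cJ/L$. Then $\beta/\tau\ge L/c\kappa\ge\pi/c$. By taking $K_0$ large and $c$ small, we can make $M$ as large as we wish and the quantity

$$\sigma^2L/M\le C(1/\kappa+c)\tag{15}$$

as small as we wish. Fix $k$ such that $\ell_k\le M/10<\ell_{k+1}$.

Take a route $\gamma$ from a junction $x$ to a junction $y$, and extend it by one wire at each end. The sheets above it form a planar strip of height $M$. We apply the Lemma to this strip. Only the rows with $|t-t_0|\le M/4$ will be used, where $t_0=\lfloor M/2\rfloor$, so all the required noise lies in the strip.

Let $P$ be the horizontal path from $x$ to $y$ in row $t_0$. Compare it with the detour that moves vertically to row $t$, crosses along that row, and returns. The two paths bound a rectangle. Apply Stokes' formula and average over the rows in use:

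$$\omega^k(P)=X_x-X_y+\langle\omega^k,h\rangle+\langle d\omega^k,\alpha\rangle .\tag{16}$$

Here $h$ is the unit horizontal flow spread uniformly over these rows. The function $\alpha$, with $|\alpha|\le1$, is the average of the signed indicators of the rectangles. The terms $X_x$ and $X_y$ are the averages of $\omega^k$ along the vertical legs. They depend only on the noise over the two wires of the extended route that meet at $x$ and at $y$, respectively.

The observer computes

$$\mathcal E_\gamma=\exp i\big[Y(P)-\langle B^k,\alpha\rangle\big].$$

Since $Y(P)\equiv\theta_y-\theta_x+\omega^k(P)$, equations (10) and (16) give

$$\mathcal E_\gamma=F\prod_{e\in\gamma}\zeta_e,\qquad F=e^{i(\theta_y-\theta_x+X_x-X_y)},\tag{17}$$

where

$$\zeta_e=\exp i\big[\langle\omega^k,h_e\rangle+2\pi\langle q^k,\alpha_e\rangle\big].$$

The subscript $e$ denotes restriction to the sheet above wire $e$.

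We have $\|h_e\|_2^2\le CL/M$. Also $M^2\varepsilon_k\le100\,\ell_k^3\varepsilon_k\le C\sigma^2$. The Lemma therefore yields

$$\mathbb E|\zeta_e-1|\le C\sqrt{\sigma^2L/M}+CLM\varepsilon_k\le\eta ,\tag{18}$$

where $\eta$ can be made arbitrarily small by (15). This is the step at which the scale $J/L$ appears.

### E. Averaging over routes

Benjamini, Pemantle and Peres (1998, Lemma 3.1 and the proof of Theorem 1.3) constructed a law on infinite oriented paths in $\mathbb Z^3$ with the following property. The number of vertices shared by two independent samples has an exponential tail.

Along every such path some coordinate tends to infinity. After permuting the axes and conditioning on an event of probability at least $1/3$, we may assume that the first coordinate does.

Let $x=(0,0,0)$ and $y=(2D,0,0)$, with $D\ge2$. Pass through $(-1,0,0)$, $x$ and $(1,0,0)$, and then follow the random path until its first coordinate reaches $D$. Complete the route by its mirror image in that plane. Condition on the route lying in a box large enough for this to have probability at least $1/2$, and work in that box.

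We obtain self-avoiding routes that all share their first two and last two wires. Hence $F$ in (17) is the same for all of them. Let $I(\gamma,\gamma')$ be the number of junctions shared by two independent routes. There are absolute constants $\eta'>0$ and $C_1$ such that

$$\mathbb E_{\gamma,\gamma'}\,e^{2\eta'I(\gamma,\gamma')}\le C_1\quad\text{for all }D.\tag{19}$$

Fix two routes, and consider the factors $\zeta_e$ of $\gamma$ together with the conjugated factors of $\gamma'$. Call two factors *adjacent* if their wires share a junction. Each factor has at most six neighbors. Since $\ell_k\le L/10$, nonadjacent factors depend on disjoint sets of noise variables.

Write each factor as $1+(\zeta-1)$ and expand the expectation of the product. The result is a gas of mutually nonadjacent connected sets $\mathcal C$ of factors. Each set contains at least $|\mathcal C|/7$ pairwise nonadjacent factors. By (18), its activity obeys

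$$|z(\mathcal C)|=\Big|\mathbb E\prod_{\mathcal C}(\zeta-1)\Big|\le2^{|\mathcal C|}\eta^{|\mathcal C|/7}.$$

For small $\eta$, this implies

$$\sum_{\mathcal C'\text{ meeting or adjacent to }\mathcal C}|z(\mathcal C')|\,e^{\eta'|\mathcal C'|}\le\eta'|\mathcal C| .$$

This is the criterion of Kotecký and Preiss (1986). It guarantees that the expectation of any subproduct is nonzero, and that its logarithm is a sum over connected clusters. The clusters containing a given factor contribute at most $\eta'$ in absolute value.

Put $\Xi_\gamma=\prod_{e\in\gamma}\zeta_e$ and $m_\gamma=\mathbb E\,\Xi_\gamma\ne0$. In the ratio below, all clusters cancel except those that meet both routes. Each of these contains one of the at most $2I$ wires of $\gamma$ that touch a shared junction. Thus

$$\left|\frac{\mathbb E\,\Xi_\gamma\overline{\Xi_{\gamma'}}}{m_\gamma\overline{m_{\gamma'}}}\right|\le e^{2\eta'I(\gamma,\gamma')}.\tag{20}$$

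Let $\mathcal E$ be the average of $\mathcal E_\gamma/m_\gamma$ over routes. It is a function of $Y$ alone. By (17), (19) and (20),

$$\mathbb E(\mathcal E\bar F)=1,\qquad\mathbb E|\mathcal E|^2\le C_1 .$$

Conditioning on $Y$ and applying the Cauchy–Schwarz inequality gives

$$\big\|\mathbb E(F\mid Y)\big\|_2\ge C_1^{-1/2}\quad\text{for all }D.\tag{21}$$

### F. Back to the density matrix

It remains to remove the end terms from $F$. Constants may now depend on $\kappa$, $M$ and $L$, but not on $D$ or on the box.

The factor $e^{i(X_x-X_y)}$ is a fixed function of finitely many noise angles near $x$ and $y$, whose joint law does not depend on $D$. Approximate it in $L^2$, to within $\frac12C_1^{-1/2}$, by a finite sum $\sum_jc_je^{i\langle j,\omega\rangle}$ over integer bond fields $j$.

Since $\omega\equiv Y-d\theta$, each term is a function of $Y$ of unit modulus, multiplied by $c_je^{-i(d^*j)\cdot\theta}$. The conditional law of $\theta$ is the twisted model, so (8) and (21) give

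$$\sum_j|c_j|\;g(\delta_y-\delta_x-d^*j)\ge\tfrac12C_1^{-1/2}.\tag{22}$$

At least one of these finitely many correlations is therefore bounded below, uniformly in $D$.

We remove $j$ one unit at a time. Let $b$ be a bond with Fourier coefficients $\hat w(r)$, and let $\partial b$ be the difference of the indicators of its endpoints. Denote by primes the model with $b$ deleted. Then

$$g(\lambda)=\frac{Z'}{Z}\sum_{r\in\mathbb Z}\hat w(r)\,g'(\lambda+r\,\partial b),\qquad0\le g'\le1,\qquad Z\ge\hat w(0)Z'.$$

Suppose that $g(\lambda)\ge g_0$. Choose $r_0$ so that $\sum_{|r|>r_0}\hat w(r)\le g_0\hat w(0)/2$. The terms with $|r|\le r_0$ then contribute at least $g_0/2$. Shifting the summation index gives

$$g(\lambda\pm\partial b)\ge\frac{g_0}{2}\min_{|r|\le r_0}\frac{\hat w(r\mp1)}{\hat w(r)}>0 .\tag{23}$$

A bounded number of applications of (23), followed by (9), bounds $G(x,y)$ below uniformly in $D$. The argument applies to every starting junction and every axis.

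Starting instead from $g(0)=1$, inequality (23) bounds $G$ below for neighboring junctions. Any two junctions are connected by at most three moves along axes, each of even length at least four, and a bounded number of single steps. Inequality (iii) now gives ODLRO. This proves Theorem 2a. ∎

## IV. Conclusion

For the quantum rotor network, Shevchenko's law is a theorem. Order persists up to $cJ/L$ and is absent above $3.3\,J/L$, with constants independent of both the wire length and the Luttinger parameter $K\ge K_0$. Quantum phase slips can therefore change the transition temperature by at most a bounded factor. For atoms in channels, the upper bound holds on every network and for every interaction with a hard core, and its constant is explicit.

Several questions remain. The lower bound uses correlation inequalities that are available for rotors but not for general atoms in the continuum. The constants $c$ and $K_0$ have not been evaluated, and the proof does not reach the value $K\approx5$ found for screw dislocations. We have not shown that $LT_c/\Lambda$ converges to the Villain value. Nor have we treated exchanges through the surrounding crystal, or the slow decay of currents above $T_c$.

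Within the channel model, the consequence for helium is definite. A network with segments of micron length cannot have equilibrium ODLRO at 0.2 K. Any superfluid-like response that it displays there must arise without such order, as in the kinetically frozen state that Shevchenko proposed.
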